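\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{co}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem*{key}{Key Words}
\newtheorem*{msc}{Mathematics Subject Classification (2020)}
\numberwithin{equation}{section}

\def\R{\text{\rm Re}\,}
\def\I{\text{\rm Im}\,}
\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\bj{{\mathbf j}}
\def\bP{{\mathbf P}}
\def\bY{{\mathbf Y}}
\def\be{{\mathbf e}}
\def\bth{{\boldsymbol\theta}}
\def\Cl{{\rm Cl}}
\def\A{{\mathcal A}}
\def\G{{\mathcal G}}

\title{On the Critical Zeros of Epstein Zeta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montgomery conjectured that almost all zeros of the Epstein zeta function of
an integral binary quadratic form are on the critical line. Bombieri and
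Hejhal deduced this from the Riemann hypothesis for Hecke $L$-functions,
whose proof has recently been announced, and from a hypothesis on the spacing
of zeros. We show that the Riemann hypothesis alone puts at least $47\%$ of
the zeros on the line, for all forms of discriminant $D$ apart from a
proportion $O(|D|^{-c})$. The number of exceptional forms is bounded when the
class group is cyclic. We also obtain an explicit proportion, on average over
the signs of the coefficients, for linear combinations of Hecke
$L$-functions of any degree.
\end{abstract}

\begin{key}
Epstein zeta functions, Hecke $L$-functions, critical line, pair correlation.
\end{key}

\begin{msc}
11E45, 11M26, 11M41.
\end{msc}

\section{Introduction}

Let $D<0$ be a fundamental discriminant. We identify the classes of positive
definite integral binary quadratic forms of discriminant $D$ with the
elements of the class group $\Cl(D)$ of $\mathbb Q(\sqrt D)$, whose order is
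$h(D)$. To $Q\in\Cl(D)$ belongs the Epstein zeta function
$$
E(s,Q)=\sum_{(m,n)\ne(0,0)}Q(m,n)^{-s}\qquad(\R s>1).
$$
The product $(\sqrt{|D|}/2\pi)^s\Gamma(s)E(s,Q)$ is meromorphic in the plane
and is unchanged by $s\mapsto1-s$. If $w_D$ is the number of units, then
\begin{equation}\label{decomp}
E(s,Q)=\frac{w_D}{h(D)}\sum_\chi\bar\chi(Q)L(s,\chi),
\end{equation}
where $\chi$ runs over the characters of $\Cl(D)$ and
$L(s,\chi)=L(s,\bar\chi)$ is the Hecke $L$-function. Let $N(T,Q)$ count the
zeros with $0<\I s\leqslant T$, and let $N_0(T,Q)$ count those among them
with $\R s=1/2$, in both cases with multiplicity. The argument principle gives
$$
N(T,Q)\sim\frac T\pi\log T .
$$

For $h(D)>1$ there are zeros off the critical line. Davenport and Heilbronn
\cite{DH} found them in $\R s>1$, and Voronin (see Chapter 7 of \cite{KV})
found them in every strip inside $1/2<\R s<1$. Lee \cite{Le} showed that such
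a strip contains $(c+o(1))T$ zeros up to height $T$, and error terms were
supplied by Gonek and Lee \cite{GL} and by Lamzouri \cite{La1}. These zeros
are a vanishing fraction of the total. The principal question is where the
others lie, and Montgomery conjectured that $N_0(T,Q)\sim N(T,Q)$. The main
evidence is the following result of \cite{BH}.

\begin{thrm}[Bombieri and Hejhal]
Suppose that each $L(s,\chi)$ satisfies the Riemann hypothesis. Suppose also
that, for each $\chi$, the upper density of those ordinates $\gamma$ which
are followed by another within $\delta/\log\gamma$ tends to $0$ with
$\delta$, multiple zeros being repeated. Then almost all zeros of $E(s,Q)$
are simple and on the critical line.
\end{thrm}

The two hypotheses now stand very differently. The Riemann hypothesis for
Dirichlet $L$-functions has been announced by Alp\"oge and Claude (see the
account \cite{AC}), and so has its extension to all Hecke characters of
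finite order (see Corollary 21.9 of \cite{ERH}). We write RH for the latter
statement. As these works are very recent, we keep RH visible in our
theorems; granting them, everything below is unconditional. The spacing
hypothesis implies that almost all zeros of $L(s,\chi)$ are simple, and it is
open even for $\zeta(s)$.

Without that hypothesis much less is known. Potter and Titchmarsh \cite{PT}
proved that $N_0(T,Q)\to\infty$. Selberg \cite{Se} obtained a positive
proportion of critical zeros for linear combinations of Dirichlet
$L$-functions, and Rezvyakova \cite{Re} did so for $E(s,Q)$, with an
unspecified constant. Following the work of Alp\"oge and Furman \cite{AF},
Lamzouri \cite{La2} reached $31\%$ for a combination of two Dirichlet
$L$-functions. These three proportions are unconditional, and each is obtained
by passing sign changes from a single $L$-function to the combination. In
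degree two few sign changes are available. Levinson's method detects only
about $7\%$ of the zeros \cite{AT}, and RH says nothing directly about the
parity of multiplicities.

Our main theorem gives nearly one half. Let $h_m(D)$ be the number of
$Q\in\Cl(D)$ with $Q^m=1$.

\begin{thrm}\label{thm:1}
Assume RH. For every $\epsilon>0$ there are positive integers $C$ and $m$,
depending only on $\epsilon$, with the following property. If $D<0$ is a
fundamental discriminant and $\A\subseteq\Cl(D)$ has at least $Ch_m(D)$
elements, then
$$
\liminf_{T\to\infty}\frac1{|\A|}\sum_{Q\in\A}\frac{N_0(T,Q)}{N(T,Q)}
\geqslant\frac{17}{36}-\epsilon .
$$
This remains true if $N_0$ counts only zeros of odd order, each of them once.
\end{thrm}

Since $17/36=0.4722\ldots$ and $\A$ is arbitrary, we get a statement about
individual forms.

\begin{co}\label{co:1}
Assume RH. There is an absolute constant $c>0$ such that, for every
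fundamental $D<0$ and every $T\geqslant T_0(D)$, the inequality
$$
N_0(T,Q)\geqslant0.47\,N(T,Q)
$$
holds for all but $O(h(D)|D|^{-c})$ classes $Q\in\Cl(D)$. If $\Cl(D)$ is
cyclic, it holds for all but $O(1)$ classes. The implied constants are
absolute.
\end{co}

We do not obtain this proportion for a form prescribed in advance, and the
exceptional classes may depend on $T$.

The easier part of the argument works in every degree. Let
$L_1,\dots,L_J$ be distinct $L$-functions of primitive Hecke characters of
finite order of a number field of degree $d$. Suppose that they have the same
gamma factor $\G(s)$, in which we include the power of the conductor. Choose
$|\omega_j|=1$ so that
\begin{equation}\label{Z}
Z_j(t)=\omega_j\frac{\G(1/2+it)}{|\G(1/2+it)|}L_j(1/2+it)
\end{equation}
is real. A nontrivial real linear combination of the $\omega_jL_j(s)$ has
asymptotically $\frac d{2\pi}T\log T$ zeros with $0<\I s\leqslant T$.

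\begin{thrm}\label{thm:2}
Assume RH, and let $a_1,\dots,a_J$ be nonzero real numbers. For
$\be\in\{\pm1\}^J$ let $N_0(T,\be)$ be the number of zeros of
$\sum_je_ja_j\omega_jL_j(s)$ with $\R s=1/2$ and $0<\I s\leqslant T$, counted
with multiplicity. Then
$$
\frac1{2^J}\sum_\be N_0(T,\be)\geqslant
\Big(\frac{3d+2}{3d(d+1)}-o(1)\Big)\frac d{2\pi}T\log T .
$$
If $h(D)=2$ or $3$, the two Epstein zeta functions of discriminant $D$ have,
on average, a proportion at least $4/9-o(1)$ of their zeros on the critical
line.
\end{thrm}

For Dirichlet $L$-functions the proportion is $5/6$. The last assertion
covers the forms $m^2+5n^2$ and $2m^2+2mn+3n^2$ discussed in \cite{Le}. For
any number field of class number two, the theorem gives a positive average
proportion for the two ideal class zeta functions.

We now describe the proof. As in \cite{BH} and \cite{Se}, on a typical very
short interval one $L$-function is far larger than the rest. A zero of odd
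order of this function produces a critical zero of the combination. A zero of
even order has usually been given up. However, it produces \emph{two}
critical zeros if the remaining terms have the appropriate sign there. If that
happens for half of the forms, then every \emph{distinct} zero is worth one
critical zero on average. Montgomery's method \cite{Mo}, which yields no
simple zeros in degree two, does yield a proportion $17/36$ of distinct
zeros.

When the signs of the coefficients are free, the required symmetry is exact,
and we obtain Theorem \ref{thm:2} in \S3.1. The coefficients in
\eqref{decomp} have no such symmetry. The sign in question could be the same
for nearly all $Q$ if many $L$-functions almost vanished at one point. In
\S3.2 we show that this is rare. Only boundedly many characters then matter,
and in \S3.3 we complete the proof of Theorem \ref{thm:1} by an
equidistribution argument. Corollary \ref{co:1} is proved in \S4.

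\section{Preliminaries}

In this section $L_1,\dots,L_J$ are as in \eqref{Z}, and RH is assumed from
now on. The $L$-functions are fixed while $T\to\infty$. Implied constants and
$o(1)$ terms may depend on them unless they are called absolute. We write
$\Pr_T$ and $\E_T$ for probability and expectation when $t$ is uniform in
$[T,2T]$, and we put
$$
\ell=\frac d{2\pi}\log T,\qquad \Psi=\sqrt{\log\log T},\qquad
y=T^{1/\sqrt\Psi}.
$$

Write $L_j(s)=\sum\lambda_j(n)n^{-s}$ and
$-L_j'/L_j(s)=\sum\Lambda_j(n)n^{-s}$, so that
$|\Lambda_j(n)|\leqslant d\Lambda(n)$. The $L_j$ are the Artin $L$-functions
over $\mathbb Q$ of distinct induced characters $\psi_j$ of degree $d$. With
$n_{ij}=\langle\psi_i,\psi_j\rangle$, Chebotarev's theorem gives
\begin{equation}\label{orth}
\sum_{p\leqslant x}\frac{\lambda_i(p)\overline{\lambda_j(p)}\log p}p
=n_{ij}\log x+O(1).
\end{equation}
Mackey's formula shows that $n_{jj}\leqslant d$. Let
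$$
P_j(t)=\R\sum_{p\leqslant y}\frac{\lambda_j(p)}{p^{1/2+it}},\qquad
\bP=(P_1,\dots,P_J).
$$
Because $y=T^{o(1)}$, only diagonal terms contribute to a fixed moment of
$\bP$. Hence the moments of $\bP/\Psi$ tend to those of a centered Gaussian
vector $\bY$ with covariances $n_{ij}/2$. For $i\ne j$ the difference
$Y_i-Y_j$ has positive variance, since $\psi_i\ne\psi_j$.

For an ordering $\bj=(j_0,j_1,\dots,j_{J-1})$ of the indices, define
$$
\Omega_\bj=\{t\in\mathbb R:P_{j_0}(t)>P_{j_1}(t)>\cdots\},\qquad
\rho_\bj=\Pr(Y_{j_0}>Y_{j_1}>\cdots).
$$
Then $\Pr_T(\Omega_\bj)\to\rho_\bj$ and $\sum_\bj\rho_\bj=1$. Our first lemma
lets us restrict mean values to $\Omega_\bj$.

\begin{lemma}\label{lem:mom}
Let $\nu_T$ be positive measures on $\mathbb R$ of bounded total mass, and
suppose that
$\int q(\bP/\Psi)\,d\nu_T=\nu_T(\mathbb R)\,\E q(\bY)+o(1)$ for every
polynomial $q$. Then $\nu_T(\Omega_\bj)=\nu_T(\mathbb R)\rho_\bj+o(1)$.
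\end{lemma}

\begin{proof}
Pass to a subsequence on which the mass converges. If the limit is $0$ there
is nothing to prove. Otherwise the law of $\bP/\Psi$ under the normalized
measure tends to that of $\bY$, by the method of moments. The boundary of the
cone defining $\rho_\bj$ is a null set for this law.
\end{proof}

The next lemma is a form of Selberg's approximation to $\log|L|$; compare
\cite{BH}.

\begin{lemma}\label{lem:size}
Uniformly for complex $\alpha$ with $|\alpha|\leqslant2/\log T$, we have
$$
\E_T\big|\log|L_j(1/2+it+\alpha)|-P_j(t)\big|\ll\sqrt\Psi .
$$
\end{lemma}

\begin{proof}
By Littlewood's lemma and RH, $\E_T\log|L_j(\sigma+it)|=O(1)$ uniformly for
$\sigma\geqslant1/2$. Also $\E_TP_j=O(1)$. Soundararajan's inequality
\cite{So} (see \cite{Ch} for general $L$-functions; a pole at $s=1$ is
negligible at height $T$) states that
$$
\log|L_j(\tfrac12+it)|\leqslant\R\sum_{2\leqslant n\leqslant y}
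\frac{\Lambda_j(n)}{n^{1/2+1/\log y+it}\log n}\frac{\log(y/n)}{\log y}
+O\Big(\frac{\log T}{\log y}\Big).
$$
The real part of the sum differs from $P_j(t)$ by a function of bounded mean
square. Thus $\log|L_j(1/2+it)|-P_j(t)$ has mean $O(1)$, and its positive
part has mean $O(\sqrt\Psi)$. This settles the case $\alpha=0$.

Under RH the modulus of the completed $L$-function, with its poles removed,
increases with $\sigma\geqslant1/2$. So for $0<\alpha\leqslant2/\log T$ the
function
$$\log|L_j(1/2+\alpha+it)|-\log|L_j(1/2+it)|$$
is bounded below. Its mean is $O(1)$, and hence so is the mean of its absolute
value. The functional equation gives the same for negative $\alpha$. Finally,
$\E_T|P_j(t+u)-P_j(t)|^2\ll1$ for $u\ll1/\log T$, which takes care of
$\I\alpha$.
\end{proof}

Fix $0<\delta<1/(2\pi)$ and let $I_t=(t,t+\delta/\ell)$. This interval is
shorter than $1/\log T$. We call $t$ \emph{regular} if, for all $j$ and all
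$i\ne j$,
\begin{equation}\label{reg}
\begin{split}
|P_i(t)-P_j(t)|&\geqslant\Psi^{3/4},\\
|Z_j(\tau)|&\leqslant\exp(P_j(t)+\Psi^{2/3})\quad\text{for }\tau\in I_t,\\
|Z_j(\tau)|&\geqslant\exp(P_j(t)-\Psi^{2/3})\quad
\text{at both endpoints of }I_t.
\end{split}
\end{equation}
Then $t$ is regular with probability $1-o(1)$. The first condition comes from
the Gaussian limit and the third from Lemma \ref{lem:size}. For the second,
bound the subharmonic function $\log|L_j(1/2+it+\alpha)|-P_j(t)$ in
$|\alpha|\leqslant1/\log T$ by its Poisson integral over $|\alpha|=2/\log T$,
and apply the same lemma.

Let $m_j(t)$ be the number of zeros of $Z_j$ in $I_t$. We need Montgomery's
pair correlation estimate (\cite{Mo}; see \cite{RS} for higher degree) inside
each set $\Omega_\bj$. For $\zeta(s)$, its use to count distinct zeros is
described in \cite{CGG}.

\begin{lemma}\label{lem:pc}
Put
$$\kappa_j=\frac1d-\frac{n_{jj}}{3d^2(d+1)}.$$
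Given $\epsilon>0$, there is a $\delta$, depending only on $\epsilon$ and
$d$, such that for all $j$ and $\bj$
$$
\Pr_T\big(t\in\Omega_\bj,\ m_j(t)\geqslant1\big)
\geqslant\delta(\kappa_j-\epsilon)\rho_\bj-o(1).
$$
\end{lemma}

\begin{proof}
We may suppose that $\rho_\bj>0$. Let $f$ be real and even, with
$\hat f(u)=\int f(x)e^{-2\pi ixu}dx$ smooth and compactly supported in
$(-1/d,1/d)$. Put $S_f(t)=\sum_\gamma f(\ell(\gamma-t))$, where $\gamma$ runs
over the zeros of $Z_j$. The explicit formula (Theorem 5.12 of \cite{IK})
gives
\begin{equation}\label{explicit}
S_f(t)=\hat f(0)-\frac2{d\log T}\R\sum_n\frac{\Lambda_j(n)}{n^{1/2+it}}
\hat f\Big(\frac{\log n}{d\log T}\Big)+o(1).
\end{equation}
Here $n\leqslant T^{1-\eta}$ for some $\eta=\eta(f)>0$. The contribution of
the primes $p\leqslant y$ tends to $0$ in every $L^r(\Pr_T)$, $r<\infty$. So
does that of the higher prime powers, since it is bounded and tends to $0$ in
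$L^2$. Up to such errors,
$$
S_f=\hat f(0)-B-\bar B,\qquad
B(t)=\sum_{y<p\leqslant T^{1-\eta}}b_pp^{-it},
$$
and \eqref{orth} shows that $2\sum|b_p|^2\to n_{jj}\int|u|\hat f(u)^2du$.

For a fixed polynomial $q$, the function $q(\bP/\Psi)$ is a linear combination
of terms $(a/b)^{it}$. Here $a,b\leqslant T^{o(1)}$ have no prime factor above
$y$, and the absolute values of the coefficients sum to at most $T^{o(1)}$.
All frequencies of $Bq$ and $B^2q$ are therefore nonzero and at least
$T^{-o(1)}$ in size. Termwise integration shows that these functions have mean
$O(T^{-\eta+o(1)})$. In $|B|^2q$ the relation $pb=p'a$ forces $p=p'$ and
$a=b$. So the mean value theorem for Dirichlet polynomials gives
$$
\E_T\big(|B|^2q(\bP/\Psi)\big)=\sum|b_p|^2\cdot\E q(\bY)+o(1).
$$
Thus Lemma \ref{lem:mom} applies to $(S_f+v)^2d\Pr_T$ for each real $v$.
Comparing two values of $v$, we get the conditional mean values
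\begin{equation}\label{cond}
\E_T(S_f\mid\Omega_\bj)\to\hat f(0),\qquad
\E_T(S_f^2\mid\Omega_\bj)\to\hat f(0)^2+n_{jj}\int|u|\hat f(u)^2du .
\end{equation}

Consider the random multiset $\{\ell(\gamma-t)\}$, with $t$ conditioned to
lie in $\Omega_\bj$. Its counts in unit intervals have bounded moments of each
fixed order. This follows from \eqref{explicit} with $f$ a majorant of the
interval and $\hat f$ of small support. Hence every sequence $T\to\infty$ has
a subsequence along which the multiset converges in law to a point process
$\xi$, possibly with multiple points, and \eqref{cond} passes to the limit.
For fixed $u$, the set $\Omega_\bj\cap[T,2T]$ and its translate by $u/\ell$
differ by a set of measure $o(T)$, because $\bP(t+u/\ell)-\bP(t)$ has bounded
mean square. So $\xi$ is stationary, and by \eqref{cond} it has intensity $1$.

Let $\beta$ be the positive measure defined by
$$
\E\sum_{x,x'\in\xi}F(x,x')=\iint F(u,u+v)\,du\,d\beta(v),
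$$
the diagonal being included. Let $g$ satisfy the same conditions as $f$.
Polarize \eqref{cond}, taking one test function equal to $g$ and the other
with Fourier transform $1$ at $0$ and on the support of $\hat g$. This gives
$$
\int g\,d\beta=\hat g(0)+n_{jj}\int|u|\hat g(u)\,du .
$$
Choose $g\geqslant0$ with $g(0)=1$ and $\hat g$ close to
$d\max(1-d|u|,0)$. The square of a smoothed version of
$\sin(\pi x/d)/(\pi x/d)$ will do. For $\delta$ small in terms of $\epsilon$
and $d$, we get
$$
\beta([-\delta,\delta])\leqslant d+\frac{n_{jj}}{3d}+\epsilon .
$$
So the number $M$ of points of $\xi$ in $(0,\delta)$ satisfies $\E M=\delta$
and $\E M^2\leqslant\delta(d+n_{jj}/(3d)+\epsilon)$. As $M$ is an integer,
$(M-d)(M-d-1)\geqslant0$. Therefore
$$
\Pr(M\geqslant1)\geqslant\E\,\frac{M(2d+1-M)}{d(d+1)}
\geqslant\delta(\kappa_j-\epsilon).
$$
Almost surely $\xi$ has no point at $0$ or $\delta$. Hence the conditional law
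of $m_j(t)$ tends to that of $M$ along the subsequence, and the lemma follows.
\end{proof}

Finally we quote a bound for shifted convolution sums. It is a weakened form
of Theorem 1 of Harcos \cite{Ha}. Any power saving would serve our purpose.

\begin{lemma}[Harcos]\label{lem:har}
Let $\lambda$ and $\lambda'$ be the normalized Fourier coefficients of two
fixed holomorphic cusp forms, of any level and nebentypus. Let
$U,V\geqslant1$. Let $F(x,x')$ be smooth and supported in
$x\asymp x'\asymp U$, with
$\partial_x^k\partial_{x'}^{k'}F\ll_{k,k'}(V/U)^{k+k'}$. Then, uniformly for
coprime $a,b\geqslant1$ and integers $r\ne0$,
$$
\sum_{am-bn=r}\lambda(m)\lambda'(n)F(am,bn)\ll_\epsilon
V^{11/10}U^{9/10+\epsilon}.
$$
\end{lemma}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}

Both theorems follow by summation from the corresponding statements for
$[T,2T]$. A real number lies in $I_t$ for a set of $t$ of measure
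$\delta/\ell$. So, for any real linear combination $Z\not\equiv0$ of the
$Z_j$,
\begin{equation}\label{count}
\#\{\text{zeros of $Z$ in }[T,2T]\}\geqslant
\frac{\ell T}\delta\,\E_T\#\{\text{zeros of $Z$ in }I_t\}-O(\log T).
\end{equation}
The same holds for sign changes in place of zeros.

\subsection{Sums with free signs}

We prove Theorem \ref{thm:2}. Fix $\epsilon>0$ and take $\delta$ from Lemma
\ref{lem:pc}. Let $t\in\Omega_\bj$ be regular, and suppose that $Z_{j_0}$ has
a zero $\gamma\in I_t$. Let $Z=\sum c_jZ_j$ and $Z^*=\sum c_j^*Z_j$ be fixed
combinations with
\begin{equation}\label{flip}
c_{j_0}c^*_{j_0}<0,\qquad c_j=c_j^*\quad(j\ne j_0).
\end{equation}
We claim that $Z$ and $Z^*$ together have at least two zeros in $I_t$.

By \eqref{reg}, at the endpoints of $I_t$ they have the signs of
$c_{j_0}Z_{j_0}$ and $c^*_{j_0}Z_{j_0}$ respectively. If $Z_{j_0}$ has
different signs at the two endpoints, then each of $Z,Z^*$ has a zero.
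Otherwise one of them, say $Z$, is positive at both endpoints, and $Z^*$ is
negative at both. Now $Z(\gamma)=Z^*(\gamma)$. If this value is
$\leqslant0$, then $Z$ has at least two zeros counted with multiplicity. If it
is positive, then $Z^*$ has. This proves the claim.

Pair each $\be$ with the vector obtained by changing the sign of $e_{j_0}$.
By the claim, the average over $\be$ of the number of zeros of
$\sum e_ja_jZ_j$ in $I_t$ is at least $1$. By \eqref{count} and Lemma
\ref{lem:pc}, the average number of zeros in $[T,2T]$ is at least
$$
\ell T\Big(\sum_\bj\rho_\bj(\kappa_{j_0}-\epsilon)-o(1)\Big).
$$
Since $n_{jj}\leqslant d$, we have $\kappa_j\geqslant(3d+2)/(3d(d+1))$. This
proves the first assertion, which includes the case $h(D)=2$. For $h(D)=3$
the two Epstein zeta functions correspond to $Z_1+2Z_2$ and $Z_1-Z_2$. These
satisfy \eqref{flip} when $j_0=2$, and they do so when $j_0=1$ after the
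second is multiplied by $-2$. The same argument therefore applies. \qed

\subsection{Common zeros of many Hecke $L$-functions}

From now on $d=2$ and $L_j(s)=L(s,\chi_j)$, where $\chi_1,\dots,\chi_J$
represent the characters of $\Cl(D)$ up to complex conjugation. The Euler
factors have real coefficients, $\G(s)=(\sqrt{|D|}/2\pi)^s\Gamma(s)$, and we
take $\omega_j=1$. We call $j$ \emph{cuspidal} if $\chi_j$ is not real. In
that case $L_j$ belongs to a holomorphic cusp form of weight one and level
$|D|$, and
$$n_{jj}=1,\qquad \kappa_j=17/36.$$
For real $\chi_j$ we have $n_{jj}=2$. In all cases $n_{ij}=0$ for $i\ne j$.

The purpose of this subsection is to prove the following proposition. It is
essential that its constant does not depend on $D$.

\begin{prop}\label{pro:common}
There is an absolute constant $C_1$ with the following property. Let $S$ be a
set of $K$ cuspidal indices, and let $\bj$ be any ordering. Outside a set of
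probability at most $C_1\rho_\bj/K+o(1)$, every $t\in\Omega_\bj$ satisfies
\begin{equation}\label{notall}
\max_{j\in S}|Z_j(\tau)|e^{-P_j(t)}\geqslant\tfrac12\exp(-\Psi^{2/3})
\qquad\text{for all }\tau\in I_t .
\end{equation}
\end{prop}

We shall mollify each $L_j$ and show that the average over $S$ of the
mollified functions is close to $1$. Put $\eta=1/1000$. Fix a smooth real
function $\phi$ with $\phi(u)=0$ for $u\geqslant\eta$ and
$\phi(u)+\phi(-u)=1$. Let $N_t=\sqrt{|D|}\,t/2\pi$, write
$1/L_j(s)=\sum\mu_j(n)n^{-s}$, and define
$$
A_j(s)=\sum_n\frac{\lambda_j(n)}{n^s}
\phi\Big(\frac{\log(n/N_t)}{\log T}\Big),\qquad
M_j(s)=\sum_n\frac{\mu_j(n)}{n^s}
\phi\Big(\frac{\log(n/T^{2\eta})}{\log T}\Big).
$$
Throughout this subsection $s=1/2+it+\alpha$, with $T/2\leqslant t\leqslant3T$
and $|\alpha|\leqslant2/\log T$. For cuspidal $j$ we have the approximate
functional equation
\begin{equation}\label{afe}
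L_j(s)=A_j(s)+\Delta(s)A_j(1-s)+O(T^{-1/4}),\qquad
\Delta(s)=\frac{\G(1-s)}{\G(s)} .
\end{equation}
To see this, let $k(z)=-\int\phi'(u)T^{uz}du$. This function is even and
entire, it decays rapidly on vertical lines, and $k(0)=1$. Integrate
$L_j(s+z)N_t^zk(z)/(2\pi iz)$ over the lines $\R z=\pm3/\log T$. The right
line gives $A_j(s)$. On the left line replace $z$ by $-z$, and use the
functional equation, the convexity bound, and Stirling's formula in the form
$\Delta(s-z)=\Delta(s)N_t^{2z}(1+O(T^{2\eta-1}))$ for $|z|\leqslant T^\eta$.
Stirling's formula also shows that $|\Delta(s)|$ is at most an absolute
constant once $T$ is large.

Put
$$U_j^+=A_j(s)M_j(s)-1,\qquad U_j^-=A_j(1-s)M_j(s),$$
and fix a smooth $W\geqslant0$, supported in $[1/2,3]$ and equal to $1$ on
$[1,2]$.

\begin{lemma}\label{lem:mixed}
For cuspidal $i,j$, for either choice of sign, and for every polynomial $q$,
we have uniformly in $\alpha$
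$$
\frac1T\int W\Big(\frac tT\Big)U_i^\pm\overline{U_j^\pm}\,q(\bP/\Psi)\,dt=
\begin{cases}
o(1)&(i\ne j),\\
v_j^\pm\,\E q(\bY)+o(1)&(i=j).
\end{cases}
$$
Here $v_j^\pm=v_j^\pm(\alpha,T)$ does not depend on $q$, and it is bounded by
an absolute constant for $T\geqslant T_0(D)$.
\end{lemma}

\begin{proof}
We first remove the off-diagonal terms. Expand $M_i\overline{M_j}\,q$ as a
linear combination of terms $(a/b)^{it}$ with coprime
$a,b\leqslant T^{4\eta}$. The absolute values of the coefficients sum to
$O(T^{4\eta})$. After interchanging $a$ and $b$ if necessary, each term leads
to
$$
\sum_{m,n}\frac{\lambda_i(m)\lambda_j(n)}
{m^{1/2\pm\alpha}n^{1/2\pm\bar\alpha}}
\int W\Big(\frac tT\Big)\phi\Big(\frac{\log(m/N_t)}{\log T}\Big)
\phi\Big(\frac{\log(n/N_t)}{\log T}\Big)\Big(\frac{am}{bn}\Big)^{\mp it}dt .
$$
Insert smooth dyadic partitions in $am$ and $bn$, and put $r=am-bn$. By
partial integration in $t$, we may restrict to
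$$
am\asymp bn\asymp U\leqslant T^{1+6\eta},\qquad |r|\leqslant UT^{\eta-1}.
$$
For fixed $r\ne0$, write the oscillating factor as $(1-r/x)^{\pm it}$ with
$x=am$. The weight is then $T\sqrt{ab}/U$ times a function admissible in Lemma
\ref{lem:har} with $V=T^\eta$. Summing over $r\ne0$ gives
$$
\ll UT^{\eta-1}\cdot T^{1+4\eta}U^{-1}\cdot T^{11\eta/10}U^{9/10+\epsilon}
\ll T^{9/10+12\eta}.
$$
After summation over $U$, $a$ and $b$ this is $o(T)$. The terms arising from
the constant $-1$ in $U^+$ contain at most one factor $A_j$. Their nonzero
frequencies are $\gg T^{-4\eta}$ in size, and so contribute negligibly.

It remains to evaluate the diagonal for each fixed $t$. Let $X(p)$ be
independent and uniform on the unit circle, and extend $X$ completely
multiplicatively. The diagonal is the expectation of the expression obtained
on replacing $n^{-it}$ by $X(n)$ throughout, with $N_t$ unchanged. We separate
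the smooth weights by Fourier inversion, as in Appendix D of \cite{GT}. Since
$e^{3u}\phi(u)$ is a Schwartz function, there is a fixed Schwartz function
$\Phi$ with
$$
\phi\Big(\frac{\log x}{\log T}\Big)=\int x^{-z}\Phi(\xi)\,d\xi,\qquad
z=\frac{3+i\xi}{\log T}.
$$
Let $z'$ correspond to $\xi'$ in the same way, and let $L_j(s,X)$ be the
twisted Euler product. For $\R s>1/2$ this product and its reciprocal converge
in every $L^r$, $r<\infty$. Then $A_j(s)M_j(s)$ and $A_j(1-s)M_j(s)$ become
$\iint R_j^+d\mu$ and $\iint R_j^-d\mu$, where
$$
R_j^+=\frac{L_j(1/2+\alpha+z,X)}{L_j(1/2+\alpha+z',X)},\qquad
R_j^-=\frac{L_j(1/2-\alpha+z,\bar X)}{L_j(1/2+\alpha+z',X)},
$$
and $d\mu=N_t^zT^{2\eta z'}\Phi(\xi)\Phi(\xi')\,d\xi\,d\xi'$. For large $T$ we
have $\iint d\mu=1$, and the density of $\mu$ is $O(|\Phi(\xi)\Phi(\xi')|)$
with an absolute constant. Every argument of $L_j$ here has real part at least
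$1/2+1/\log T$.

For $\bth\in\mathbb C^J$ with $|\bth|\leqslant1$, consider
$$
H_{ij}^\pm(\bth)=\E\Big(R_i^\pm(\xi_1,\xi_1')\,
\overline{R_j^\pm(\xi_2,\xi_2')}\,e^{\bth\cdot\bP(X)/\Psi}\Big).
$$
This is a product over primes. Its factor at $p$ is the expectation of
$$
\exp\Big(a_pX(p)+b_p\overline{X(p)}
+\sum_{k\geqslant2}\big(a_{p,k}X(p)^k+b_{p,k}\overline{X(p)}{}^k\big)\Big),
$$
where $a_p,b_p\ll p^{-1/2}$ and $a_{p,k},b_{p,k}\ll p^{-k/2}$, with absolute
constants for large $T$. The factor is therefore
$e^{a_pb_p}(1+O(p^{-3/2}))$, and so
\begin{equation}\label{Hbound}
H_{ij}^\pm(\bth)\ll\exp\Big(\R\sum_pa_pb_p\Big).
\end{equation}
Put $u_p=(2\Psi)^{-1}\sum_k\theta_k\lambda_k(p)$ for $p\leqslant y$, and
$u_p=0$ otherwise. For the plus sign,
\begin{align*}
\sqrt p\,a_p&=\lambda_i(p)\big(p^{-\alpha-z_1}-p^{-\alpha-z_1'}\big)+u_p,\\
\sqrt p\,b_p&=\lambda_j(p)
\big(p^{-\bar\alpha-\bar z_2}-p^{-\bar\alpha-\bar z_2'}\big)+u_p,
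\end{align*}
and for the minus sign,
\begin{align*}
\sqrt p\,a_p&=\lambda_j(p)p^{\bar\alpha-\bar z_2}
-\lambda_i(p)p^{-\alpha-z_1'}+u_p,\\
\sqrt p\,b_p&=\lambda_i(p)p^{\alpha-z_1}
-\lambda_j(p)p^{-\bar\alpha-\bar z_2'}+u_p.
\end{align*}
Let $\Xi=2+|\xi_1|+|\xi_1'|+|\xi_2|+|\xi_2'|$. Each power of $p$ on the right
of these formulas is $p^{-1/\log T}+O(\varrho_p)$, where
$$
\varrho_p=p^{-1/\log T}\min\Big(1,\frac{\Xi\log p}{\log T}\Big),\qquad
\sum_p\frac{\varrho_p}p\ll\log\Xi ,
$$
with absolute constants. Moreover, \eqref{orth} gives
$\exp(\sum_pu_p^2/p)\to\E e^{\bth\cdot\bY}$.

Suppose first that the sign is minus and $i\ne j$. Then
$$
\sum_pa_pb_p=-\sum_p\frac{(\lambda_i(p)-\lambda_j(p))^2}{p^{1+2/\log T}}
+O(\log\Xi)=-2\log\log T+O(\log\Xi).
$$
Thus $H_{ij}^-(\bth)\ll\Xi^{O(1)}(\log T)^{-2}$.

In every other case $\sqrt p\,a_p-u_p$ and $\sqrt p\,b_p-u_p$ are
$O(\varrho_p)$. Let $\Sigma$ be the value of $\sum a_pb_p$ at $\bth=0$. Then
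$\Sigma\ll\log\Xi$ with an absolute constant, and
$$
\sum_pa_pb_p=\Sigma+\sum_p\frac{u_p^2}p+O\Big(\frac{\log\Xi}\Psi\Big).
$$
By \eqref{Hbound}, $H_{ij}^\pm(\bth)\ll\Xi^{O(1)}$, with absolute constants
for large $T$. Now fix the four variables $\xi$. For each fixed $p$, all the
coefficients $a_p,b_p,a_{p,k},b_{p,k}$ tend to $0$. So the product of the
factors $1+O(p^{-3/2})$ tends to $1$, and
$$
H_{ij}^\pm(\bth)=e^\Sigma\,\E e^{\bth\cdot\bY}+o(1).
$$
If the sign is plus and $i\ne j$, then
$$
\Sigma=\frac1{\log T}\sum_p\frac{\lambda_i(p)\lambda_j(p)\log p}p\,
F\Big(\frac{\log p}{\log T}\Big),
$$
where $F$ vanishes at infinity and has variation $O_\Xi(1)$ on $(0,\infty)$.
Hence $\Sigma\to0$ by \eqref{orth}. Replacing $R_i^+$ or $R_j^+$ by $1$
amounts to taking $\xi_1=\xi_1'$ or $\xi_2=\xi_2'$, and then $\Sigma=0$ for
any $i,j$. In particular, for $i\ne j$ the four terms of
$(R_i^+-1)\overline{(R_j^+-1)}$ cancel in the limit.

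These estimates are uniform in $t$, $\alpha$ and $\bth$. We integrate them
against $d\mu\,d\bar\mu$ and $W(t/T)\,dt/T$, using the rapid decay of $\Phi$
and dominated convergence. This evaluates the diagonal as in the lemma, but
with $e^{\bth\cdot\mathbf x}$ in place of $q(\mathbf x)$. Cauchy's formula in
$\bth$ then gives the result for polynomials.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:common}]
Let $V_S(t)$ be the mean, over the circle $|\alpha|=2/\log T$, of
$$
\Big|\frac1K\sum_{j\in S}U_j^+\Big|^2+\Big|\frac1K\sum_{j\in S}U_j^-\Big|^2 .
$$
By Lemma \ref{lem:mixed}, the measure $T^{-1}W(t/T)V_S(t)\,dt$ satisfies the
hypothesis of Lemma \ref{lem:mom}. Its mass is at most $C_2/K+o(1)$, with
$C_2$ absolute. Therefore
$$\E_T(V_S\mathbf 1_{\Omega_\bj})\leqslant C_2\rho_\bj/K+o(1).$$
By \eqref{afe}, the bound $M_j(s)\ll T^{2\eta}$ and Cauchy's formula,
$$
\max_{|\alpha|\leqslant1/\log T}
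\Big|\frac1K\sum_{j\in S}L_j(s)M_j(s)-1\Big|^2\leqslant C_3V_S(t)+o(1),
$$
with $C_3$ absolute. Markov's inequality now shows that, outside a part of
$\Omega_\bj$ of probability at most $C_1\rho_\bj/K+o(1)$,
\begin{equation}\label{half}
\max_{j\in S}|L_j(s)M_j(s)|\geqslant\tfrac12\qquad
\text{for all }|\alpha|\leqslant1/\log T .
\end{equation}

It remains to bound $M_j$. Lemma \ref{lem:mixed} and \eqref{afe} give
$\E_T|L_j(s)M_j(s)|^2\ll1$. Together with Lemma \ref{lem:size}, this shows that
the positive part of
$$
\log|M_j(s)|+P_j(t)=\log|L_j(s)M_j(s)|-\big(\log|L_j(s)|-P_j(t)\big)
$$
has mean $O(\sqrt\Psi)$ when $|\alpha|=2/\log T$. The left side is subharmonic
in $\alpha$. So with probability $1-o(1)$ it is at most $\Psi^{2/3}$
throughout $|\alpha|\leqslant1/\log T$, for every $j\in S$. With
\eqref{half}, this gives \eqref{notall}.
\end{proof}

\subsection{Sums over the class group}

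Fix $0<\epsilon<1/10$, an integer $K\geqslant1$ and a nonempty set
$\A\subseteq\Cl(D)$. We call a tuple $(\varphi_0,\dots,\varphi_K)$ of
characters of $\Cl(D)$ \emph{balanced} if, for every unit vector
$v\in\mathbb R^K$, the inequality
\begin{equation}\label{bal}
\R\varphi_0(Q)\sum_{k=1}^Kv_k\,\R\varphi_k(Q)>0
\end{equation}
holds for at least $(1/2-\epsilon)|\A|$ classes $Q\in\A$. Since $\A$ is finite
and the sphere is compact, the same is then true with $0$ replaced by a
positive number independent of $v$.

\begin{lemma}\label{lem:bal}
There are $C$ and $m$, depending only on $K$ and $\epsilon$, such that if
$|\A|\geqslant Ch_m(D)$, then at least $(1-\epsilon)h(D)^{K+1}$ tuples are
balanced.
\end{lemma}

\begin{proof}
On the torus of points $(x_0,\dots,x_K)$ with $|x_k|=1$, put
$F_v(x)=\R x_0\sum_{k\geqslant1}v_k\R x_k$. The set $\{F_v>0\}$ has Haar
measure $1/2$. Suppose that probability measures $\nu_n$ tend weakly to Haar
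measure and that unit vectors $v^{(n)}$ tend to $v$. For each $u>0$, the set
$\{F_{v^{(n)}}>0\}$ eventually contains the open set $\{F_v>u\}$. Hence
$\liminf\nu_n(F_{v^{(n)}}>0)\geqslant1/2$. By compactness there are $M$ and
$\vartheta>0$, depending only on $K$ and $\epsilon$, such that
$\nu(F_v>0)\geqslant1/2-\epsilon$ for every unit $v$, provided that
$$
|\hat\nu(\mathbf n)|\leqslant\vartheta\qquad
\text{for all }\mathbf n\in\mathbb Z^{K+1}\text{ with }
0<\max_k|n_k|\leqslant M .
$$

Take for $\nu$ the distribution of $(\varphi_0(Q),\dots,\varphi_K(Q))$ with
$Q$ uniform in $\A$, and put $m=M!$. By orthogonality, the mean of
$|\hat\nu(\mathbf n)|^2$ over all tuples is the proportion of pairs
$Q,Q'\in\A$ with $(Q/Q')^{n_k}=1$ for every $k$. For the above $\mathbf n$
this is at most $h_m(D)/|\A|\leqslant1/C$. So the proportion of unbalanced
tuples is at most $(2M+1)^{K+1}/(C\vartheta^2)$.
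\end{proof}

We call an ordering $\bj$ \emph{good} if $j_0,\dots,j_K$ are cuspidal and
$(\chi_{j_0},\dots,\chi_{j_K})$ is balanced.

\begin{lemma}\label{lem:good}
There are $C$ and $m$, depending only on $K$ and $\epsilon$, such that if
$|\A|\geqslant Ch_m(D)$, then
$\sum_{\bj\ {\rm good}}\rho_\bj\geqslant1-3\epsilon$.
\end{lemma}

\begin{proof}
The hypothesis implies that $h=h(D)\geqslant C$. By enlarging $C$ we may thus
assume that $|D|$ is large in terms of $K$ and $\epsilon$. The number $g$ of
real characters is $|D|^{o(1)}$ by genus theory, and $h=|D|^{1/2+o(1)}$ by
Siegel's theorem. So $g\leqslant h^{1/3}$.

The $Y_j$ are independent. They have variance $1/2$ for the $(h-g)/2$ cuspidal
indices and variance $1$ for the other $g$. Put $x=\sqrt{0.9\log h}$. The
number of cuspidal $j$ with $Y_j>x$ is binomial, with mean
$\gg h^{0.1}/\sqrt{\log h}$. The probability that some other $Y_j$ exceeds $x$
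is at most $gh^{-0.45}$. Hence the $K+1$ largest coordinates of $\bY$ have
cuspidal indices with probability at least $1-\epsilon$.

On this event $(j_0,\dots,j_K)$ is, by symmetry, uniformly distributed among
tuples of distinct cuspidal indices. This distribution is within
$O((Kg+K^2)/h)$, and so within $\epsilon$, in total variation of the
distribution of the indices of $K+1$ independent uniform characters.
Conjugating a character does not affect \eqref{bal}. The result now follows
from Lemma \ref{lem:bal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Given $\epsilon$, choose $\delta$ by Lemma \ref{lem:pc}. Then choose
$K\geqslant C_1/(\epsilon\delta)$, and finally $C$ and $m$ by Lemma
\ref{lem:good}. None of these depends on $D$. Fix $D$ and $\A$ with
$|\A|\geqslant Ch_m(D)$. By \eqref{decomp}, the critical zeros of $E(s,Q)$
correspond to the real zeros of
$$
Z_Q(t)=\sum_{\chi_j\ {\rm real}}\chi_j(Q)Z_j(t)
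+2\sum_{j\ {\rm cuspidal}}\R\chi_j(Q)\,Z_j(t).
$$

Let $\bj$ be good. Let $\Omega_\bj^*$ consist of the regular
$t\in\Omega_\bj$ for which $m_{j_0}(t)\geqslant1$ and \eqref{notall} holds
with $S=\{j_1,\dots,j_K\}$. Lemma \ref{lem:pc} and Proposition
\ref{pro:common} give
\begin{equation}\label{star}
\Pr_T(\Omega_\bj^*)\geqslant
\delta\Big(\frac{17}{36}-2\epsilon\Big)\rho_\bj-o(1).
\end{equation}
We claim that, for $t\in\Omega_\bj^*$ and large $T$, the average over
$Q\in\A$ of the number of sign changes of $Z_Q$ in $I_t$ is at least
$1-2\epsilon$.

If $\R\chi_{j_0}(Q)\ne0$, then by \eqref{reg} the function $Z_Q$ has the sign
of $\R\chi_{j_0}(Q)\,Z_{j_0}$ at both endpoints of $I_t$. Applying \eqref{bal}
to $v$ and to $-v$, we see that at least $(1-2\epsilon)|\A|$ classes have
$\R\chi_{j_0}(Q)\ne0$. This proves the claim when $Z_{j_0}$ has different
signs at the endpoints.

Suppose instead that $Z_{j_0}$ has the same sign $e\in\{\pm1\}$ at both
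endpoints. Choose a zero $\gamma\in I_t$ of $Z_{j_0}$, and write
$$
(Z_{j_1}(\gamma),\dots,Z_{j_K}(\gamma))=Rv,\qquad R\geqslant0,\quad |v|=1 .
$$
By \eqref{notall}, $R\geqslant\frac12\exp(P_{j_K}(t)-\Psi^{2/3})$. By
\eqref{reg}, it follows that $Z_{j_k}(\gamma)=o(R)$ for all $k>K$. Therefore
$$
Z_Q(\gamma)=2R\Big(\sum_{k=1}^Kv_k\,\R\chi_{j_k}(Q)+o(1)\Big),
$$
uniformly in $t$ and $Q$. Apply \eqref{bal} to the vector $-ev$, with the
positive margin noted there. For at least $(1/2-\epsilon)|\A|$ classes, the
sign of $Z_Q(\gamma)$ is opposite to that of $e\,\R\chi_{j_0}(Q)$, which is
the sign of $Z_Q$ at both endpoints. Each such $Z_Q$ changes sign at least
twice in $I_t$. The claim follows.

We now combine the claim with \eqref{count}, \eqref{star} and Lemma
\ref{lem:good}. The average over $Q\in\A$ of the number of sign changes of
$Z_Q$ in $[T,2T]$ is at least
$$
\Big((1-2\epsilon)(1-3\epsilon)\Big(\frac{17}{36}-2\epsilon\Big)-o(1)\Big)
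\frac T\pi\log T .
$$
Summing over dyadic intervals and replacing $\epsilon$ by $\epsilon/5$, we
obtain the theorem.
\end{proof}

\section{The exceptional forms}

To pass to Corollary \ref{co:1} we need to know that $h_m(D)$ is small. The
following bound is known (see \cite{EV}), and we recall the short proof.

\begin{lemma}\label{lem:tors}
Assume RH. For each fixed $m\geqslant1$ we have
$h_m(D)\ll_mh(D)|D|^{-1/(3m)}$.
\end{lemma}

\begin{proof}
Under RH, for large $|D|$ there are $\gg_m|D|^{1/(3m)}$ primes
$p<(|D|/4)^{1/(2m)}$ which split in $\mathbb Q(\sqrt D)$. Choose a prime ideal
above each. Suppose that two of these, $\mathfrak p\ne\mathfrak q$, had $m$th
powers in the same class. Then $(\mathfrak p\bar{\mathfrak q})^m$ would be
generated by an irrational integer of norm less than $|D|/4$, and there is no
such integer. Hence the subgroup of $m$th powers, whose order is
$h(D)/h_m(D)$, has $\gg_m|D|^{1/(3m)}$ elements.
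\end{proof}

\begin{proof}[Proof of Corollary \ref{co:1}]
Take $C$ and $m$ from Theorem \ref{thm:1} with $\epsilon=1/1000$. For a given
$D$ there are finitely many sets $\A$. So for $T\geqslant T_0(D)$, the average
of $N_0(T,Q)/N(T,Q)$ exceeds $0.47$ on every set of at least $Ch_m(D)$
classes. The set of classes with $N_0(T,Q)<0.47\,N(T,Q)$ therefore has fewer
than $Ch_m(D)$ elements. Lemma \ref{lem:tors} gives the first assertion with
$c=1/(3m)$. If $\Cl(D)$ is cyclic, then $h_m(D)\leqslant m$, which gives the
second.
\end{proof}

\end{document}
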